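\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=25mm,right=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{{\rm d}}
\newcommand{\hP}{\widehat P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{Concavity of R\'enyi entropy along random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the R\'enyi entropy of order $p$ is concave in time along all random walks and L\'evy processes on abelian groups if and only if $1\le p\le 2$. We give an exact formula for the concavity gap, extensions to other Markov chains, and applications.
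\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Each step of a random walk produces no more Shannon entropy than the previous one. This theorem of Kaimanovich and Vershik \cite{KV} is a basic tool in the boundary theory of groups and in the entropic calculus of sumsets; see also Madiman \cite{Madiman} and Tao \cite{Tao}. Its counterpart in continuous time, the convex decay of relative entropy, underlies the Bakry--\'Emery method for jump processes; see Caputo, Dai Pra and Posta \cite{CDP}.

We determine which R\'enyi entropies share this property. The usual proof rests on the chain rule, which is special to Shannon entropy. Our replacement is the convolution inequality
\begin{equation}\label{e.main}
\|f*\mu\|_p^2\le \|f\|_p\,\|f*\mu*\mu\|_p,\qquad 1\le p\le 2,
\end{equation}
valid for every function $f\ge 0$ and every probability measure $\mu$ on a locally compact abelian group. No symmetry, smoothness or moments of $\mu$ are needed. It follows that the R\'enyi entropies of orders in $[1,2]$ are concave along every random walk and every L\'evy process on such a group. For each of the remaining orders in $(0,\infty)$ concavity fails, both for a finitely supported walk on $\Z$ started at the origin and for the heat semigroup on a Hamming cube.

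The rest of this section fixes the notation and reviews earlier results. Theorem~\ref{t.main} is an identity which implies \eqref{e.main}, and which holds for a class of Markov kernels containing convolutions, noise operators on product spaces and the Mehler kernel. Theorem~\ref{t.cont} treats continuous time, and Theorem~\ref{t.sharp} identifies the range of orders. Section~\ref{s.app} draws consequences for random walks and for the dissipation of $L^p$ norms. A binomial estimate is deferred to Appendix~\ref{a.bin}.

Measurable spaces are standard Borel, measures are $\sigma$-finite, and groups are second countable. The letters $c,C$ stand for positive numbers which may depend on $p$, as may the constants in $O(\cdot)$. Throughout,
\[
\theta:=p-1.
\]

\subsection{R\'enyi entropy}
Let $X$ have density $f$ with respect to a reference measure $m$. Its \emph{R\'enyi entropy} of order $p\in(0,\infty)\setminus\{1\}$ is
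\[
H_p(X):=\frac1{1-p}\log\int f^p\,\dd m,
\]
and $H_1(X):=-\int f\log f\,\dd m$. On a group, $m$ is the Haar measure. If $m$ is a probability measure, then $-H_p(X)$ is the R\'enyi divergence from $m$, which we denote by $D_p(f)$. For $p>1$, concavity of $H_p$ in time is the same as logarithmic convexity of the $L^p$ norm of the density.

Two orders are classical. The order $p=1$ was discussed above, and the order $p=2$ follows from Plancherel's theorem and the Cauchy--Schwarz inequality. The Riesz--Thorin theorem does not fill the gap between them. In fact, \eqref{e.main} is false for signed $f$ when $1<p<2$; see Remark~\ref{r.sign}.

For $1<p<2$, the closest results on jump processes that we know concern the convexity of $t\mapsto\|P_tf\|_p^p$, without the logarithm. They come from the joint convexity of the corresponding Bregman divergence; see Chafa\"\i\ \cite{Chafai} and J\"ungel and Yue \cite{JY}. This property is weaker than logarithmic convexity. For diffusions, Costa \cite{Costa} proved the concavity of the Shannon entropy power along the heat flow, and Savar\'e and Toscani \cite{ST} proved a R\'enyi version along a nonlinear flow which depends on the order. Wu, Yu and Guo \cite{WYG} studied the signs of time derivatives of $H_p$ along the Gaussian heat flow. These three works use the chain rule for the gradient, which is not available for jumps. To our knowledge, the concavity of $H_p$ for $1<p<2$ has been open for random walks on $\Z$, for the Hamming cube, and for the fractional Laplacian.

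\subsection{Bregman divergence}
For $\alpha\in\R$, the Bregman divergence of the power function is
\[
F_\alpha(a,b):=b^\alpha-a^\alpha-\alpha a^{\alpha-1}(b-a),\qquad a,b>0.
\]
The \emph{first} time derivative of $\|P_tf\|_p^p$ is an integral of $F_p$ over the jumps of the process. This is the content of the Hardy--Stein identities; see Ba\~nuelos, Bogdan and Luks \cite{BBL} and Bogdan, Kutek and Pietruska-Pa\l uba \cite{BKP}. We shall find that the \emph{second} differences are governed by $F_{p-1}$, evaluated at a cross-ratio of four values of the density. It is convenient to use the homogeneous form
\begin{equation}\label{e.B}
B_\theta(a,b):=-a\,F_\theta(1,b/a)=(1-\theta)a+\theta b-a^{1-\theta}b^\theta,\qquad a,b>0.
\end{equation}
If $0<\theta<1$, then $r\mapsto r^\theta$ is strictly concave, so $B_\theta(a,b)\ge0$, with equality only for $a=b$. In this case we use the last expression in \eqref{e.B} for all $a,b\ge0$, and the same statement holds. We put $0^0:=1$, so that $B_1=0$. If $\theta>1$, then $B_\theta(a,b)<0$ for all distinct $a,b>0$. This change of sign is the source of the threshold $p=2$.

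\subsection{Markov kernels}
Let $P$ and $\hP$ be Markov kernels on a measure space $(E,m)$, dual in the sense that
\[
m(\dd x)P(x,\dd y)=m(\dd y)\hP(y,\dd x).
\]
We write $Pf(x):=\int f(y)P(x,\dd y)$. Both kernels preserve $m$, so both are contractions on $L^p=L^p(m)$ for $p\ge1$. If $X_0$ has density $f$ and $(X_n)$ is a Markov chain with kernel $P$, then $X_n$ has density $\hP^nf$.

\begin{dfn}\label{d.par}
A \emph{parallelogram} for $P$ is a measure $\Sigma(\dd x,\dd y,\dd y',\dd z)$ on $E^4$ with the following marginals:
\begin{align}
(x,y,y')&\sim m(\dd x)P(x,\dd y)P(x,\dd y'),\label{e.S1}\\
(z,y,y')&\sim m(\dd z)\hP(z,\dd y)\hP(z,\dd y'),\label{e.S2}\\
(x,z)&\sim m(\dd x)P^2(x,\dd z).\label{e.S3}
\end{align}
\end{dfn}

This is a discrete-time relative of the commuting-jump structures in the Bochner identities of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. Exchanging $x$ and $z$ turns a parallelogram for $P$ into one for $\hP$.

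\begin{lem}\label{l.group}
Let $G$ be a unimodular locally compact group and let $\mu$ be a conjugation-invariant probability measure on $G$. Then the random walk with step distribution $\mu$ has a parallelogram. In particular, every random walk on a locally compact abelian group has one.
\end{lem}

\begin{proof}
Let $U,V$ be independent with law $\mu$. Then $P(x,\cdot)$ is the law of $xU$, and $\hP(x,\cdot)$ is the law of $xU^{-1}$. Let $\Sigma$ be the image of $m\otimes\mu\otimes\mu$ under
\[
(x,U,V)\mapsto(x,y,y',z):=(x,\,xU,\,xV,\,xUV).
\]
Conditions \eqref{e.S1} and \eqref{e.S3} are immediate. By the invariance of $m$, the triple $(z,U,V)$ is again distributed according to $m\otimes\mu\otimes\mu$. We have $y=zV^{-1}$ and $y'=z(V^{-1}UV)^{-1}$, and the pair $(V,V^{-1}UV)$ has law $\mu\otimes\mu$. This gives \eqref{e.S2}.
\end{proof}

Further kernels with parallelograms are listed in Subsection~\ref{ss.ex}.

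\section{Concavity of R\'enyi entropy}

\subsection{Discrete time}
Our main result writes the gap in \eqref{e.main} as the sum of a variance and an integrated Bregman divergence.

\begin{thm}\label{t.main}
Let $P$ have a parallelogram $\Sigma$, let $1<p\le2$, and let $f\in L^p$ be nonnegative and nonzero. Put $g:=Pf$, $h:=P^2f$ and $\lambda:=\|g\|_p^p/\|f\|_p^p$. Then
\begin{align}
\|h\|_p^p-\frac{\|g\|_p^{2p}}{\|f\|_p^p}
={}&\int\Big(f^{(1-\theta)/2}\,\hP(g^\theta)-\lambda f^{p/2}\Big)^2\dd m\nonumber\\
&+\int_{\{h(x)>0\}}h(x)^{\theta-1}B_\theta\big(h(x)f(z),\,g(y)g(y')\big)\,\dd\Sigma.\label{e.gap}
\end{align}
Both integrands are nonnegative. In particular,
\begin{equation}\label{e.three}
\|Pf\|_p^2\le\|f\|_p\,\|P^2f\|_p .
\end{equation}
\end{thm}

\begin{proof}
The functions $g$ and $h$ belong to $L^p$, so they are finite almost everywhere. Let
\[
v:=f^{(1-\theta)/2}\,\hP(g^\theta).
\]
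Since $p/2+(1-\theta)/2=1$, duality gives
\begin{equation}\label{e.pair}
\int f^{p/2}v\,\dd m=\int f\,\hP(g^\theta)\,\dd m=\int (Pf)\,g^\theta\,\dd m=\|g\|_p^p .
\end{equation}
By \eqref{e.S2},
\begin{equation}\label{e.v2}
\int v^2\,\dd m=\int f(z)^{1-\theta}\big(g(y)g(y')\big)^\theta\,\dd\Sigma .
\end{equation}
Since $h=Pg$, condition \eqref{e.S1} shows that $g(y)=0$ almost everywhere on $\{h(x)=0\}$. The last integral may therefore be restricted to $\{h(x)>0\}$. On this set, by \eqref{e.B},
\begin{align}
&f(z)^{1-\theta}\big(g(y)g(y')\big)^\theta+h(x)^{\theta-1}B_\theta\big(h(x)f(z),\,g(y)g(y')\big)\nonumber\\
&\qquad\qquad=(1-\theta)\,h(x)^\theta f(z)+\theta\,h(x)^{\theta-1}g(y)g(y').\label{e.point}
\end{align}
All four terms are nonnegative. By \eqref{e.S3} and \eqref{e.S1}, the $\Sigma$-integral of the right-hand side over $\{h(x)>0\}$ equals
\[
(1-\theta)\int h^\theta\,P^2f\,\dd m+\theta\int_{\{h>0\}} h^{\theta-1}(Pg)^2\,\dd m=\|h\|_p^p .
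\]
Denote by $R$ the second integral in \eqref{e.gap}. From \eqref{e.v2} and \eqref{e.point} we obtain
\[
\int v^2\,\dd m+R=\|h\|_p^p<\infty .
\]
Finally, by \eqref{e.pair},
\[
\int\big(v-\lambda f^{p/2}\big)^2\dd m=\int v^2\,\dd m-\frac{\|g\|_p^{2p}}{\|f\|_p^p}.
\]
The last two equalities yield \eqref{e.gap}.
\end{proof}

For $p=1$, \eqref{e.three} is an equality. Hence Theorem~\ref{t.main} and Lemma~\ref{l.group} prove \eqref{e.main}. Applying the theorem to the kernel $\hP$ and the functions $\hP^nf$, we get the following.

\begin{cor}\label{c.disc}
Let $1<p\le2$ and let $(X_n)$ be a Markov chain whose kernel has a parallelogram. If $X_0$ has a density in $L^p$, then
\[
H_p(X_{n+2})-H_p(X_{n+1})\le H_p(X_{n+1})-H_p(X_n),\qquad n=0,1,\ldots.
\]
\end{cor}

The identity also tells us when equality occurs.

\begin{prop}\label{p.eq}
Let $G$ be a countable abelian group, let $1<p<2$, and let $f\in\ell^p(G)$ be nonnegative and nonzero. Equality holds in \eqref{e.main} if and only if $f*\mu=f(\cdot-u)$ for every $u\in\supp\mu$.
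\end{prop}

\begin{proof}
Under the stated condition, $f*\mu$ and $f*\mu*\mu$ are translates of $f$, so equality holds. For the converse we use \eqref{e.gap} with $Pf=f*\mu$ and the parallelogram $(x,x-U,x-V,x-U-V)$. Fix $u\in\supp\mu$. The terms of the second integral with $U=V=u$ vanish, so
\[
g(y)^2=h(y+u)f(y-u),\qquad y\in G.
\]
(If $h(y+u)=0$, then both sides are zero.) We raise this to the power $p/2$ and sum over $y$. Since $\|g\|_p^2=\|f\|_p\|h\|_p$, we are in the case of equality in the Cauchy--Schwarz inequality. Thus $h(\cdot+u)=a^2f(\cdot-u)$, where $a:=(\|h\|_p/\|f\|_p)^{1/2}$ does not depend on $u$. Consequently $g=af(\cdot-u)$. Averaging over $u$ gives $g=ag$, so $a=1$.
\end{proof}

\begin{rem}\label{r.sign}
Positivity of $f$ is essential. Let $\Delta$ be the operator on the Hamming cube which multiplies the Walsh functions of degree $k$ by $k$, and let $1<p<2$. Heilman and Ivanisvili \cite[Theorem~1.1]{HI} constructed integers $d$ and real functions $f$ with Walsh spectrum in degrees at least $d$ for which $\|e^{-\Delta/d}f\|_p/\|f\|_p$ is arbitrarily close to $1$. If \eqref{e.main} held for signed functions, then $t\mapsto\log\|e^{-t\Delta}f\|_p$ would be convex, with asymptotic slope at most $-d$. The ratio would then be at most $e^{-1}$.
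\end{rem}

\begin{rem}
Some commutativity is needed, too. Let $K$ be a subgroup of a finite group and suppose that $aKa^{-1}\ne K$. Let $f$ and $\mu$ be the uniform distributions on $K$ and $Ka$, respectively. Then $f*\mu$ is uniform on $Ka$, whereas $f*\mu*\mu$ is uniform on the strictly larger set $KaKa$. So \eqref{e.main} fails for every $p>1$.
\end{rem}

\subsection{Continuous time}
No regularity of the semigroup is required in the next statement.

\begin{thm}\label{t.cont}
Let $(P_t)_{t\ge0}$ be a semigroup of Markov kernels on $(E,m)$, each of which has a parallelogram. If $1<p\le2$ and $f\in L^p$ is nonnegative and nonzero, then $t\mapsto\log\|P_tf\|_p$ is convex on $[0,\infty)$.

In particular, let $(Y_t)$ be a L\'evy process on a locally compact abelian group, and let $X$ be independent of it, with a density in $L^p$. Then $t\mapsto H_p(X+Y_t)$ is concave on $[0,\infty)$.
\end{thm}

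\begin{proof}
We have $\int P_tf\,\dd m=\int f\,\dd m>0$, so $\log\|P_tf\|_p$ is finite. It is nonincreasing in $t$. By \eqref{e.three}, applied to the kernel $P_s$ and the function $P_tf$, it is also midpoint convex. A nonincreasing midpoint convex function on $[0,\infty)$ is convex. The second assertion follows from Lemma~\ref{l.group}.
\end{proof}

We shall need the infinitesimal form of \eqref{e.gap}, which is valid for all orders. Let $G$ be a finite abelian group and let $\nu:G\to[0,\infty)$ have total mass $|\nu|$. Put $Af:=f*\nu$ and $P_t:=e^{-|\nu|t}e^{tA}$. The adjoint of $A$ is $A^*f(x)=\sum_u\nu(u)f(x+u)$.

\begin{prop}\label{p.second}
Let $p>0$ and $f:G\to(0,\infty)$. Define
\[
\pi(x):=\frac{f(x)^p}{\sum_y f(y)^p},\qquad
S:=\theta\,\frac{Af}{f}+\frac{A^*(f^\theta)}{f^\theta}.
\]
Then
\begin{align}
&\frac{\dd^2}{\dd t^2}\Big|_{t=0}\log\sum_x \big(P_tf(x)\big)^p\nonumber\\
&\qquad=\Var_\pi(S)+\sum_{x,u,v}\pi(x)\nu(u)\nu(v)\,
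B_\theta\Big(\frac{f(x-u-v)}{f(x)},\frac{f(x-u)f(x-v)}{f(x)^2}\Big).\label{e.second}
\end{align}
\end{prop}

\begin{proof}
The factor $e^{-|\nu|t}$ does not affect the left-hand side, so we consider $Z(t):=\sum(e^{tA}f)^p$. Then
\[
Z'(0)=p\sum f^\theta Af=\sum f^pS,\qquad
Z''(0)=p\theta\sum f^{\theta-1}(Af)^2+p\sum f^\theta A^2f .
\]
On the other hand,
\[
\sum f^pS^2=\theta^2\sum f^{\theta-1}(Af)^2+2\theta\sum f^\theta A^2f+\sum f^{1-\theta}\big(A^*(f^\theta)\big)^2 .
\]
Therefore $(\log Z)''(0)-\Var_\pi(S)$ equals $1/Z(0)$ times
\[
(1-\theta)\sum f^\theta A^2f+\theta\sum f^{\theta-1}(Af)^2-\sum f^{1-\theta}\big(A^*(f^\theta)\big)^2 .
\]
After a shift of the summation variable, the last sum becomes
\[
\sum_{x,u,v}\nu(u)\nu(v)\,f(x-u-v)^{1-\theta}\big(f(x-u)f(x-v)\big)^\theta ,
\]
and \eqref{e.second} follows from \eqref{e.B}.
\end{proof}

\subsection{The range of orders}
Below, $S_n$ denotes the sum of $n$ independent random variables with law $\mu$. By the heat semigroup on the Hamming cube $\Z_2^N$ we mean the semigroup of the previous subsection with $\nu=\sum_{i=1}^N\delta_{e_i}$, where $e_1,\ldots,e_N$ is the standard basis.

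\begin{thm}\label{t.sharp}
For $p\in(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item $1\le p\le2$.
\item The sequence $H_p(S_n)$ is concave for every finitely supported $\mu$ on $\Z$.
\item The entropy $H_p$ is concave along the heat semigroup on $\Z_2^N$ for every $N$ and every initial distribution.
\end{enumerate}
If $p\notin[1,2]$, then $H_p(S_1)+H_p(S_3)-2H_p(S_2)$ is unbounded from above over finitely supported $\mu$ on $\Z$.
\end{thm}

\begin{proof}
For $1<p\le2$, properties (2) and (3) follow from Corollary~\ref{c.disc} and Theorem~\ref{t.cont}. For $p=1$ we let $p\downarrow1$, which is legitimate because the supports are finite. It remains to give counterexamples.

For a nonzero finitely supported $w\ge0$ on $\Z$, let $Z_n:=\sum(w^{*n})^p$. If $\mu$ is proportional to $w$, then
\begin{equation}\label{e.ratio}
H_p(S_1)+H_p(S_3)-2H_p(S_2)=\frac1{1-p}\log\frac{Z_1Z_3}{Z_2^2}.
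\end{equation}
We shall use the uniqueness of expansions in base $7$ with digits in $\{-3,\ldots,3\}$.

\smallskip
\emph{The integers, $p>2$.} Let $w$ be the indicator of $K:=\{\pm7^j:1\le j\le k\}$. Then $Z_1=2k$ and $Z_2\ge w^{*2}(0)^p=(2k)^p$. The sum of three elements of $K$ lies in $K$ exactly when two of them cancel. Otherwise the sum determines the summands up to order. Thus $w^{*3}\le6k$ on $K$ and $w^{*3}\le6$ off $K$, so
\[
Z_3\le2k(6k)^p+6^p(2k)^3\le Ck^{p+1}.
\]
Hence $Z_1Z_3/Z_2^2\le Ck^{2-p}$, and \eqref{e.ratio} tends to $+\infty$ with $k$.

\smallskip
\emph{The integers, $p<1$.} Let $k\ge3$, let $w_1$ be the uniform distribution on $\{7^j:1\le j\le k\}$, and put $b:=\sum w_1^p=k^{1-p}$. Let $w_2$ be the uniform distribution on $\{1,\ldots,M\}$. We take $M\ge7^k$ so large that the number $\varepsilon$ defined by $\varepsilon^pM^{1-p}=b^2$ is at most $1$. Put $w:=w_1+\varepsilon w_2$. Then
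\[
Z_1\ge b^2,\qquad Z_3\ge\binom k3k^{-3p}\ge cb^3 .
\]
The function $w^{*2}-w_1^{*2}$ is supported in $\{1,\ldots,2M\}$ and takes values in $[0,3\varepsilon/M]$. By the subadditivity of $r\mapsto r^p$,
\[
Z_2\le b^2+2M(3\varepsilon/M)^p\le7b^2 .
\]
Hence $Z_1Z_3/Z_2^2\ge cb$, and \eqref{e.ratio} again tends to $+\infty$ with $k$.

\smallskip
\emph{The cube, $p<1$.} Let $\E$ denote the average over $\Z_2^N$, and put $g(x):=\prod_{i}\big(1+\frac12(-1)^{x_i}\big)$. Then $\E(P_tg)^p=\zeta(t)^N$, where
\[
\zeta(t):=\tfrac12\big(1+\tfrac12e^{-2t}\big)^p+\tfrac12\big(1-\tfrac12e^{-2t}\big)^p
\]
is strictly increasing. Let $f:=1+\zeta(1)^{-N/p}g$ and $Z(t):=\E(P_tf)^p$. We have
\[
Z(0)\ge1,\qquad Z(1)\le2,\qquad Z(2)\ge\big(\zeta(2)/\zeta(1)\big)^N .
\]
For large $N$, the function $\log Z$ is not concave. So (3) fails for the initial distribution proportional to $f$.

\smallskip
\emph{The cube, $p>2$.} Now $B_\theta\le0$, and we choose $f$ so that the Bregman term in \eqref{e.second} outweighs the variance. Let
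\[
\beta:=\frac{2^p}{1+2^p},\qquad \ell:=N^{1/3},\qquad \psi(s):=-\sqrt{1+s^2}.
\]
Note that $|\psi'|\le1$ and $|\psi''|\le1$. For $x\in\Z_2^N$, let $k$ be the number of its nonzero coordinates, let $s:=(k-\beta N)/\ell$, and put
\[
f(x):=2^ke^{\psi(s)} .
\]
The ratio $f(x+e_i)/f(x)$ equals $r_+$ if $x_i=0$ and $r_-$ if $x_i=1$, where, uniformly in $x$,
\[
r_\pm=2^{\pm1}\exp\big(\pm\psi'(s)/\ell+O(\ell^{-2})\big).
\]
For large $N$ these ratios are close to $2$ and $1/2$, so $B_\theta(1,r_\pm^2)\le-c$. Keeping only the terms with $u=v=e_i$, $1\le i\le N$, we see that the triple sum in \eqref{e.second} is at most $-cN$.

To estimate the variance, put $\sigma(r):=\theta r+r^\theta$. Then $S=(N-k)\sigma(r_+)+k\sigma(r_-)$. Since $r\sigma'(r)=\theta(r+r^\theta)$,
\[
\sigma(r_\pm)=\sigma(2^{\pm1})\pm\theta\big(2^{\pm1}+2^{\pm\theta}\big)\psi'(s)/\ell+O(\ell^{-2}).
\]
By the choice of $\beta$, we have $(1-\beta)(2+2^\theta)=\beta(2^{-1}+2^{-\theta})$. The terms of order $N/\ell$ in $S$ thus cancel, and
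\[
S=N\big[(1-\beta)\sigma(2)+\beta\sigma(1/2)\big]+O\big(|k-\beta N|+N\ell^{-2}\big).
\]
Lemma~\ref{l.bin} below gives $\E_\pi(k-\beta N)^2\le C\ell^2$. Hence $\Var_\pi(S)\le CN^{2/3}$, and \eqref{e.second} is negative for large $N$. Since $1-p<0$, the entropy $H_p$ has a positive second derivative near $t=0$, and (3) fails.
\end{proof}

\section{Applications}\label{s.app}
In this section we assume that $1<p\le2$.

\subsection{Growth of entropy for random walks}
Corollary~\ref{c.disc} bounds every entropy increment by the first one. This gives an inequality of Pl\"unnecke type, whose Shannon case can be found in \cite{KV,Madiman,Tao}.

\begin{cor}\label{c.plu}
Let $(S_n)$ be a random walk on a locally compact abelian group, and let $X$ be independent of it, with a density in $L^p$. Then
\[
H_p(X+S_n)-H_p(X)\le n\big(H_p(X+S_1)-H_p(X)\big),\qquad n\ge1.
\]
In particular, let $K,L$ be nonempty finite subsets of an abelian group, and let $r_n(x)$ be the number of representations $x=a+b_1+\ldots+b_n$ with $a\in K$ and $b_i\in L$. Then
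\[
\frac1{|K|}\sum_xr_n(x)^p\ge\Big(\frac1{|K|}\sum_xr_1(x)^p\Big)^n .
\]
\end{cor}

Concavity also converts asymptotics of the entropy into asymptotics of its increments. No rate of convergence is needed, so the second moment suffices below.

\begin{cor}\label{c.incr}
Let $\mu$ be a centered distribution on $\Z^d$ with finite second moment, not concentrated on a coset of a proper subgroup. Then
\[
\lim_{n\to\infty}n\big(H_p(S_{n+1})-H_p(S_n)\big)=\frac d2 .
\]
\end{cor}

\begin{proof}
Let $\gamma$ be the centered Gaussian density with the covariance of $\mu$. The local limit theorem \cite[Section~7]{Spitzer} states that $n^{d/2}\mu^{*n}(x)-\gamma(x/\sqrt n)\to0$ uniformly in $x$. Together with the central limit theorem, it gives
\[
n^{d\theta/2}\sum_x\mu^{*n}(x)^p=\E\,\gamma(S_n/\sqrt n)^\theta+o(1)\longrightarrow\int_{\R^d}\gamma^p .
\]
Thus $a_n:=H_p(S_n)$ is such that $a_n-\frac d2\log n$ converges. Let $0<\rho<1<\tau$. By concavity, for large $n$,
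\[
\frac{a_{\lfloor\tau n\rfloor}-a_n}{\lfloor\tau n\rfloor-n}\le a_{n+1}-a_n\le\frac{a_n-a_{\lfloor\rho n\rfloor}}{n-\lfloor\rho n\rfloor}.
\]
After multiplication by $n$, the outer terms tend to $\frac d2\cdot\frac{\log\tau}{\tau-1}$ and $\frac d2\cdot\frac{\log\rho}{\rho-1}$. We finish by letting $\rho,\tau\to1$.
\end{proof}

\subsection{Monotonicity in the Hardy--Stein identity}
Let $(P_t)$ be the semigroup of a symmetric L\'evy process on $\R^d$ with exponent
\[
\Psi(\xi)=\tfrac12\langle Q\xi,\xi\rangle+\int_{\R^d}\big(1-\cos\langle\xi,z\rangle\big)\,\nu(\dd z),
\]
and assume that $\Psi(\xi)/\log|\xi|\to\infty$ as $|\xi|\to\infty$. Put
\[
\mathcal I_p(u):=\frac{p(p-1)}2\int_{\R^d}|u|^{p-2}\langle Q\nabla u,\nabla u\rangle\,\dd x
+\int_{\R^d}\int_{\R^d}F_p\big(u(x),u(x+z)\big)\,\nu(\dd z)\,\dd x,
\]
where $F_p$ is the Bregman divergence of $|\cdot|^p$ on $\R$. By \cite[Theorem~3.6]{BKP},
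\begin{equation}\label{e.HS}
\|f\|_p^p=\int_0^\infty\mathcal I_p(P_tf)\,\dd t,\qquad f\in L^p(\R^d);
\end{equation}
the case $Q=0$ goes back to \cite{BBL}. For $p=2$, the spectral theorem shows that the Rayleigh quotient is nonincreasing along the semigroup. We obtain the analogue in $L^p$.

\begin{cor}\label{c.HS}
If $f\in L^p(\R^d)$ is nonnegative and nonzero, then $t\mapsto\mathcal I_p(P_tf)/\|P_tf\|_p^p$ agrees almost everywhere on $(0,\infty)$ with a nonincreasing function.
\end{cor}

\begin{proof}
Applying \eqref{e.HS} to $P_sf$, we get $\|P_sf\|_p^p=\int_s^\infty\mathcal I_p(P_tf)\,\dd t$. The quotient therefore equals $-\frac{\dd}{\dd t}\log\|P_tf\|_p^p$ almost everywhere, and Theorem~\ref{t.cont} applies.
\end{proof}

\subsection{Examples}\label{ss.ex}
Lemma~\ref{l.group} covers all L\'evy processes on $\R^d$ and $\Z^d$, symmetric or not, including the stable processes and subordinators. For instance, the entropy $H_p$ of the Poisson distribution is a concave function of the intensity. The lemma also covers random transpositions and all other conjugacy-class walks on finite groups. Here are two examples of a different kind.

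Let $(E,m)$ be a probability space, let $\rho\in[0,1]$, and let $Pf:=\rho f+(1-\rho)\int f\,\dd m$. Take independent $X_{00},X_{10},X_{01},X_{11}$ with law $m$. Take also two bits $\varepsilon,\delta$, independent of these variables and of each other, each equal to $0$ with probability $\rho$. Considering the four values of $(\varepsilon,\delta)$, we see that the law of
\[
(X_{00},\,X_{\varepsilon0},\,X_{0\delta},\,X_{\varepsilon\delta})
\]
is a parallelogram for $P=\hP$. A product of parallelograms is a parallelogram for the product kernel. Our results thus hold for the noise semigroup on an arbitrary finite product of probability spaces.

Next, let $m$ be the standard Gaussian measure on $\R^d$, and let $P=\hP$ be the Mehler kernel with correlation $\rho\in[0,1]$. Put $\sigma:=\sqrt{1-\rho^2}$. For independent standard Gaussian vectors $x,\xi,\xi',\xi''$, define
\[
y:=\rho x+\sigma\xi,\qquad y':=\rho x+\sigma\xi',\qquad z:=\rho^2x+\rho\sigma(\xi+\xi')+\sigma^2\xi''.
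\]
These vectors are standard Gaussian. Each of $x,z$ has correlation $\rho$ with each of $y,y'$, and the pairs $(x,z)$ and $(y,y')$ have correlation $\rho^2$. Conditions \eqref{e.S1}--\eqref{e.S3} follow, so Theorem~\ref{t.cont} applies to the Ornstein--Uhlenbeck semigroup.

When $m$ is a probability measure, Theorem~\ref{t.cont} says that $t\mapsto D_p(P_tf)$ is convex. Contraction of the R\'enyi divergence at a single time then implies exponential decay with no prefactor. Indeed, suppose that $T>0$, $\eta\in(0,1)$, and $D_p(P_Tf)\le(1-\eta)D_p(f)$ for all densities $f\in L^p$. By convexity, $D_p(P_tf)\le(1-\eta t/T)D_p(f)$ for $0\le t\le T$. The semigroup property now gives
\[
D_p(P_tf)\le e^{-\eta t/T}D_p(f),\qquad t\ge0 .
\]

\appendix
\section{A binomial estimate}\label{a.bin}
The following bound was used in the proof of Theorem~\ref{t.sharp}.

\begin{lem}\label{l.bin}
Fix $p>0$ and $\beta\in(0,1)$. Let $\ell:=N^{1/3}$ and $s_k:=(k-\beta N)/\ell$. Let $\pi$ be the probability distribution on $\{0,\ldots,N\}$ proportional to
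\[
b_N(k)\exp\Big(-p\sqrt{1+s_k^2}\Big),\qquad b_N(k):=\binom Nk\beta^k(1-\beta)^{N-k}.
\]
Then $\sum_ks_k^2\,\pi(k)$ is bounded in $N$.
\end{lem}

\begin{proof}
In this proof the constants may also depend on $\beta$. By Stirling's formula, for large $N$ we have $b_N(k)\le CN^{-1/2}$ for all $k$, and $b_N(k)\ge cN^{-1/2}$ whenever $|k-\beta N|\le\ell$. Therefore
\[
\sum_ks_k^2\,\pi(k)\le\frac C\ell\sum_{k\in\Z}s_k^2\,e^{-p|s_k|}\le C.\qedhere
\]
\end{proof}

\end{document}
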